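# Radon thresholding with finitely many views

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a function on the disc can be recovered from $m$ noisy projections, and how their angles should be chosen. For Besov balls $B^s_{q,r}$ and $\mathbb L_p$ losses with $1\le q\le p\le\infty$, we compute the minimax risk as a function of $m$ and of the noise level. Among fixed angles the equispaced ones are optimal, and a thresholded backprojection attains the exact order of the risk, except for a logarithm in two critical cases. Random angles obey other rates, which we find up to logarithmic factors. They are better by a power of $m$ on a large range of parameters, and sequential designs cannot improve the exponents. Finally, fixed angles make adaptation to the unknown class impossible, whereas random angles restore it.

## 1. Introduction

A scanner records the Radon transform of an object in finitely many directions. Our subject is the accuracy that can be reached from $m$ such views at a given total dose, and the choice of views that reaches it.

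The minimax theory of tomography usually lets the data cover all directions [8, 10]. In that setting Kerkyacharian, Le Pennec and Picard [13], continuing [12], proved that needlet thresholding is minimax and adaptive, up to logarithms, over Besov classes and for every $\mathbb L_p$ loss. These classes and losses matter because real objects have inhomogeneous smoothness, and because small bumps must not be missed.

With finitely many views a second error appears, since some objects are invisible. Classical theory says that $m$ views determine the frequencies up to about $m$ [15, 16]. This gives the error $m^{-s}$ for the Sobolev class $H^s$ in $\mathbb L_2$ [17]. For inhomogeneous objects, discarding the higher frequencies costs much more, and experiments show that nonlinear methods recover part of them [4, 18]. Alberti, Felisi, Santacesaria and Trapasso [1] proved that $k$ wavelet coefficients can be recovered from $k$ random views, up to logarithms, and deduced upper bounds for compressible objects. Other upper bounds for random views are in [3]. To our knowledge the optimal error was not known. Nor was it known whether randomness is of any use: the simulations of [11] found no gain.

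We answer both questions in the plane. The minimax risk is the sum of the usual noise rate and a power of $m$. The exponent takes three forms for fixed angles and three forms for random angles. Randomness gains nothing in $\mathbb L_2$ once $s\ge1$, but it gains a factor $\sqrt m$ for $H^s$ in the uniform norm.

Our strategy is to treat the streaks of the discrete backprojection as a second noise. They can be large in $\mathbb L_2$, but they are small on every set of small area. We therefore add to the usual thresholding a step that limits the area retained at each scale. The lower bounds hold for all designs, and rest on a construction of objects whose projections are prescribed exactly.

The adaptation obtained in [13] does not survive with fixed angles: every estimator loses a factor $\sqrt m$ on one of two classes that have the same minimax rate. With random angles, one procedure adapts to a wide range of classes and losses without knowing the noise level.

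We treat parallel beams in dimension two. Higher dimensions and the exact logarithms for random angles remain open, and we have not tuned the procedures for numerical use.

Section 2 describes the model and Section 3 the multiscale decomposition. Section 4 gives the procedures and the main theorems, and Section 5 some applications. Section 6 studies the discrete backprojection. The last two sections prove the upper and the lower bounds.

## 2. Radon transform and white noise model with $m$ views

### 2.1. Radon transform

Let $D_R$ be the closed disc of radius $R$ centred at $0$, and $D=D_1$. Angles range over $\mathbb T=\mathbb R/\pi\mathbb Z$, identified with $[0,\pi)$, and $d\theta$ has total mass one. With $e_\theta=(\cos\theta,\sin\theta)$,
$$Rf(\theta,t)=\int_{\mathbb R} f(te_\theta+ue_\theta^\perp)\,du .$$
The Fourier transform of $Rf(\theta,\cdot)$ is $\lambda\mapsto\mathcal Ff(\lambda e_\theta)$, where $\mathcal Ff(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

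### 2.2. Noisy observation of $m$ views

The object $f$ is supported in $D$. We observe
$$dY_i(t)=Rf(\theta_i,t)\,dt+\varepsilon\sqrt m\,dZ_i(t),\qquad t\in\mathbb R,\quad i=1,\dots,m,$$
where the $dZ_i$ are independent white noises. The factor $\sqrt m$ keeps the total dose fixed. We allow $0\le\varepsilon\le1/2$, so exact data are included.

A *fixed design* is a nonrandom list of angles, with repetitions allowed. A *random design* is any rule that chooses $\theta_i$ from an auxiliary random variable and from $Y_1,\dots,Y_{i-1}$. Sequential designs are thus included.

## 3. Needlet blocks and their backprojection

Let $a$ be smooth and nonincreasing on $[0,\infty)$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $b(t)=a(t)-a(2t)$, $b_0=a$, and $b_j=b(2^{-j}\cdot)$ for $j\ge1$. Then $f=\sum_{j\ge0}\beta_j$, where
$$\mathcal F\beta_j(\xi)=b_j(|\xi|)\,\mathcal Ff(\xi).$$
The values of $\beta_j$ are the coefficients of $f$ on all translates of a planar needlet. At level $j$ we write $N=2^j$.

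The Besov ball $B^s_{q,r}(M)$ consists of the functions supported in $D$ such that $(2^{js}\|\beta_j\|_q)_j$ has $\ell_r$ norm at most $M$. These are the ordinary Besov spaces and our noise is unweighted, so the boundary effects of [13] do not occur.

Define
$$w_j(t)=\frac1{4\pi}\int_{\mathbb R}|\lambda|\,b_j(|\lambda|)e^{i\lambda t}d\lambda,\qquad W_{j,\theta}f(x)=\int w_j\big((x-y)\cdot e_\theta\big)f(y)\,dy .$$
Fourier inversion in polar coordinates gives $\beta_j=\int_{\mathbb T}W_{j,\theta}f\,d\theta$. The backprojection of a set $\Theta$ of views is
$$\hat\beta_j(x)=\frac1{|\Theta|}\sum_{i\in\Theta}\int w_j(x\cdot e_{\theta_i}-t)\,dY_i(t).\tag{1}$$
Given angles chosen independently of the noise, it is Gaussian with mean $|\Theta|^{-1}\sum_{i\in\Theta} W_{j,\theta_i}f(x)$ and variance
$$\sigma_j^2=\varepsilon^2\frac m{|\Theta|}\|w_j\|_2^2\asymp\varepsilon^2\frac m{|\Theta|}N^3 .$$

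## 4. Inversion from $m$ views and minimax performances

Throughout, $1\le q\le p\le\infty$, $1\le r\le\infty$, and
$$\delta=\frac1q-\frac1p,\qquad s'=s-2\delta>0 .$$
The last condition says that the ball is compact in $\mathbb L_p$. We assume $m\ge m_0$. The constants $m_0,c,C$ depend only on $s,p,q,M$.

Let $\omega^{\rm fix}(m,\varepsilon)$ be the infimum of
$$\sup_{f\in B^s_{q,r}(M)}\mathbb E\|\hat f-f\|_p$$
over all estimators and all fixed designs. Let $\omega^{\rm ran}(m,\varepsilon)$ be the infimum over all estimators and all random designs.

The noise contributes a rate of the familiar type [8, 9], with $v(0)=0$:
$$v(\varepsilon)=\begin{cases}\varepsilon^{s/(s+3/2)}&\text{if }p<\infty\text{ and }s>\frac32p\delta\quad\text{(dense case)},\\[2pt] \big(\varepsilon\sqrt{\log1/\varepsilon}\big)^{s'/(s+3/2-2/q)}&\text{otherwise (sparse case).}\end{cases}$$
In the sparse case $p>4/3$, so $s+3/2-2/q>0$.

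The number of views contributes new exponents. With $q_2=q\wedge2$ and $q_4=q\wedge4$, they are
$$\alpha=\min\Big\{s-\delta,\ \ s'+\frac2{q_2}-1,\ \ \frac{s'}{q_2-1}\Big\},$$
$$\alpha^*=\min\Big\{s-\delta,\ \ s'+\frac2{q_4}-\frac12,\ \ \frac{s'q_4}{(2q_4-4)_+}\Big\}.$$
A fraction with denominator zero is $+\infty$.

### 4.1. The procedures

Let $\rho_t(y)=\operatorname{sign}(y)(|y|-t)_+$ and $J=\lceil\log^2m\rceil$. At each level $j\le J$ we work on $D$, in three steps.

1. Backproject the data by (1).
2. Shrink the result, as described below, to a function $\tilde\beta_j$.
3. Put $\hat f_j=\rho_t(\tilde\beta_j)$, where $t\ge0$ is the smallest number such that $\{|\tilde\beta_j|>t\}$ has area at most $K_jN^{-2}$.

The third step retains at most $K_j$ pixels of side $1/N$. The estimator is $\hat f=1_D\sum_{j\le J}\hat f_j$.

*The equispaced procedure* uses all the angles $\theta_i=\pi(i-1)/m$ in (1), and sets $\tilde\beta_j=\rho_{t_j}(\hat\beta_j)$. Its parameters are as follows, with $\kappa$ a large constant.

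- In the dense case, $t_j=\kappa\sigma_j\sqrt{(j-j_0)_+}$, where $2^{-j_0(s+3/2)}\asymp\varepsilon$.
- In the sparse case, $t_j=\kappa\sigma_j\sqrt{\log1/\varepsilon}$ for $j\le j_1$ and $t_j=\infty$ for $j>j_1$, where $2^{-j_1(s+3/2-2/q)}\asymp\varepsilon\sqrt{\log1/\varepsilon}$.
- If $\varepsilon=0$, then $t_j=0$ in both cases.
- If $N\le m/8$, then $K_j=\infty$. If $N>m/8$, then $K_j=(m/N^{q-1})^{1/(2-q)}$ when $q<2$ and this number is at least 1, and $K_j=0$ otherwise.

*The jittered procedure* uses $J^2$ independent groups of $2n$ views, where $n=\lfloor m/(2J^2)\rfloor$. A group contains $n$ equispaced angles and $n$ jittered angles, one drawn uniformly and independently in each arc $[\pi(i-1)/n,\pi i/n)$.

- Each group backprojects its equispaced views if $N\le n/8$, and its jittered views otherwise.
- At each node of a $16^{-J}$-net of $D$ with $O(256^J)$ nodes, this gives $J^2$ values. Let $I$ be the interval between the $\lceil J^2/100\rceil$-th smallest and the $\lceil J^2/100\rceil$-th largest. Then $\tilde\beta_j$ is the point of $I$ closest to zero. Off the net, $\tilde\beta_j$ takes its value at a nearest node.
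- If $N\le n/8$, then $K_j=\infty$. If $N>n/8$, the *universal* choice is $K_j=n$. For $q>2$ there is also a *tuned* choice: $K_j=(n^q/N^{2q-4})^{1/(4-q)}$ when $q<4$ and this number is at least 1, and $K_j=0$ otherwise.

With the universal choice, the jittered procedure depends on $m$ alone.

### 4.2. The results

**Theorem 1.** *The equispaced procedure satisfies*
$$\sup_{f\in B^s_{q,r}(M)}\mathbb E\|\hat f-f\|_p\le C\big(v(\varepsilon)+m^{-\alpha}\big),$$
*with the following changes in two critical cases.*

1. *If $p<\infty$ and $s=\frac32p\delta$, the first term is multiplied by $\log(1/\varepsilon)$.*
2. *If $1<q<2$ and $s'/(q-1)=s'+\min(\delta,2/q-1)$, the second term is multiplied by $\log m$.*

**Theorem 2.** *The jittered procedure satisfies*
$$\sup_{f\in B^s_{q,r}(M)}\mathbb E\|\hat f-f\|_p\le C(\log m)^C\big(v(\varepsilon)+m^{-\alpha^*}\big).$$
*This holds with the universal choice whenever $q\le2$ or $s'\ge1$, and with the tuned choice whenever $q>2$.*

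No other design or estimator has better rates.

**Theorem 3.** *For all values of the parameters,*
$$\omega^{\rm fix}(m,\varepsilon)\ge c\big(v(\varepsilon)+m^{-\alpha}\big),\qquad \omega^{\rm ran}(m,\varepsilon)\ge c\big(v(\varepsilon)+m^{-\alpha^*}(\log m)^{-C}\big).$$

**Remark 1.** The three exponents have a geometric meaning. The first comes from a *needle*, a long thin object whose direction falls between two views. The other two come from a *bush*, a bump whose projections are hidden by faint streaks through its centre. The worst bush lives either at frequency $m$, or at the higher frequency where the streaks have the same norm as the bump. Against fixed angles the streaks can be aligned with the views. Against random angles they must point in all directions, which costs more.

To discuss adaptation, take $p=\infty$ and $s>1$. The balls $B^s_{\infty,r}(M)$ and $B^{s+1}_{1,r}(M)$ both have $\alpha=\alpha^*=s$. The universal jittered procedure is optimal on both, up to logarithms. Fixed designs behave differently.

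**Theorem 4.** *Let $s>1$. For every fixed design and every estimator, even if $\varepsilon=0$,*
$$\sup_{f\in B^s_{\infty,r}(M)\,\cup\, B^{s+1}_{1,r}(M)}\mathbb E\|\hat f-f\|_\infty\ge c\,m^{1/2-s}.$$

## 5. Applications to sparse-view tomography

### 5.1. Number and choice of the views

Outside the critical cases, fixed angles attain the full-data rate $v(\varepsilon)$ if and only if $m\gtrsim v(\varepsilon)^{-1/\alpha}$. Cutting off all frequencies above $m$ gives only the exponent $s'$. Here are some examples.

| $q$ | $p$ | cut-off, $s'$ | fixed angles, $\alpha$ | random angles, $\alpha^*$ |
|---|---|---|---|---|
| $1$ | $2$ | $s-1$ | $s-\frac12$ | $s-\frac12$ |
| $1$ | $\infty$ | $s-2$ | $s-1$ | $s-1$ |
| $\frac32$ | $\infty$ | $s-\frac43$ | $(s-1)\wedge(2s-\frac83)$ | $s-\frac23$ |
| $2$ | $\infty$ | $s-1$ | $s-1$ | $s-\frac12$ |
| $3$ | $\infty$ | $s-\frac23$ | $s-\frac23$ | $(s-\frac12)\wedge(\frac32s-1)$ |

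In general, $\alpha^*>\alpha$ exactly when $q<4$ and $\alpha<s-\delta$. This never happens for $q=1$, nor for $p=2$ and $s\ge1$, which is consistent with the experiments of [11].

### 5.2. Bounded variation and sparse objects

Our estimates also reach the space $BV$, a limiting case of the scale above. Write $\|\nabla g\|_1$ for the total variation of $g$.

**Corollary 1.** *Consider $m$ exact projections at equispaced angles.*

*(a) If they vanish for a compactly supported $g\in BV(\mathbb R^2)$, then $\|g\|_2\le Cm^{-1/2}\|\nabla g\|_1$. No choice of $m$ angles gives a constant of smaller order.*

*(b) Fix an orthonormal basis of compactly supported $C^2$ wavelets, and let $f$ have $k$ nonzero coefficients. If $m\ge Ck$, then $f$ is the unique minimizer of the $\ell_1$ norm of the coefficients among compactly supported $\mathbb L_2$ functions with the same projections. Here $C$ depends only on the basis.*

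For exact data, the relation between views and sparsity found in [1] therefore needs neither randomness, nor logarithms, nor a bound on the finest scale.

## 6. Properties of the discrete backprojection

### 6.1. Low and high frequencies

**Lemma 1.** *For $m$ equispaced angles and $N\le m/8$, we have on $D$*
$$\Big|\frac1m\sum_iW_{j,\theta_i}f-\beta_j\Big|\le CN^24^{-m}\|f\|_1 .$$

*Proof.* Let $|z|\le2$. The function $\theta\mapsto w_j(z\cdot e_\theta)$ is a mixture, of total mass at most $CN^2$, of the functions $\cos(\lambda z\cdot e_\theta)$ with $|\lambda|\le2N$. The coefficient of $e^{\pm2il\theta}$ in such a function is a Bessel function value, of modulus at most
$$(2N)^{2l}/(2l)!\le(eN/l)^{2l}.$$
This is at most $4^{-l}$ for $l\ge m$. The equispaced rule is exact for $l<m$. ∎

We rescale the higher levels to frequency one. Fix an integer $k>s/2$ and a smooth radial probability density $\varphi_0$ supported in $D_{1/2}$. Put $\psi=(-\Delta)^k\varphi_0$, so that $\mathcal F\psi>0$ on $\{1/2\le|\xi|\le2\}$. For $j\ge1$ and $f\in B^s_{q,r}(M)$, the function $h=\psi*f(\cdot/N)$ satisfies
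$$\operatorname{supp}h\subset D_{2N},\qquad \|h\|_q\le CN^{2/q}\sum_{l\ge0}(1\wedge2^l/N)^{2k}2^{-ls}\le CN^{2/q-s}.\tag{2}$$

Let $B$ be the radial Fourier multiplier with profile $\tilde b=b/\mathcal F\psi$. This profile is smooth, nonnegative and supported in $[1/2,2]$. Define $w$ and $W_\theta$ from $\tilde b$ as in Section 3. Then $w$ is a Schwartz function, and
$$W_\theta h(x)=\frac1{4\pi}\int|\lambda|\,\tilde b(|\lambda|)\,\mathcal Fh(\lambda e_\theta)\,e^{i\lambda x\cdot e_\theta}d\lambda .\tag{3}$$
Hence $\beta_j(x/N)=Bh(x)$ and $W_{j,\theta}f(x/N)=W_\theta h(x)$.

After this rescaling the retained area is $K_j$. By (2), an $\mathbb L_p$ bound proved on $D_N$ for $\|h\|_q\le1$ must be multiplied by $CN^{-s'}$ when we return to $D$.

### 6.2. Key inequalities

The next lemma adapts the Stein–Tomas argument [19] to a union of lines.

**Lemma 2.** *Let $\theta_i\in[\pi(i-1)/m,\pi i/m)$ and $T=\frac1m\sum_iW_{\theta_i}-B$.*

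*(a) For every $h\in\mathbb L_1$, $\|Th\|_\infty\le Cm^{-1}\|h\|_1$.*

*(b) Let $N\ge m/8$, $1\le q\le2$ and $1/q+1/q'=1$. If $\operatorname{supp}h\subset D_{2N}$ and $|E|\le m$, then*
$$\|Th\|_{\mathbb L_{q'}(E)}+\|Th\|_\infty\le CN^{1-1/q}m^{-1/q}\|h\|_q .$$

*Proof.* (a) The convolution kernel of $T$ at $z$ is the error of a Riemann sum for $\theta\mapsto w(z\cdot e_\theta)$. This function has total variation at most $\|w'\|_1$, whatever $z$ is.

(b) By (3), $(T+B)h(x)=\int\mathcal Fh(\xi)e^{ix\cdot\xi}d\mu(\xi)$. Here $\mu$ is a positive measure of bounded mass, carried by $m$ lines inside $\{1/2\le|\xi|\le2\}$. A disc of radius $1/N$ meets a bounded number of these segments, so its $\mu$-mass is at most $C/(mN)$.

Take $\chi\in C_c^\infty$ equal to 1 on $D_2$. Since $h=\chi(\cdot/N)h$, Cauchy–Schwarz gives $|\mathcal Fh|^2\le C|\mathcal Fh|^2*N^2|\mathcal F\chi(N\cdot)|$. Therefore
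$$\|\mathcal Fh\|_{\mathbb L_2(\mu)}^2\le C(N/m)\|h\|_2^2 .$$
On the other hand, if $g$ is supported in $E$, part (a) gives
$$\|\mathcal Fg\|_{\mathbb L_2(\mu)}^2=\langle Bg,g\rangle+\langle Tg,g\rangle\le C\|g\|_2^2+Cm^{-1}\|g\|_1^2\le C\|g\|_2^2 .$$
Now use Cauchy–Schwarz in $\mathbb L_2(\mu)$, and the boundedness of $B$ from $\mathbb L_2$ to $\mathbb L_2\cap\mathbb L_\infty$. We get
$$\|Th\|_{\mathbb L_2(E)}+\|Th\|_\infty\le C(N/m)^{1/2}\|h\|_2 .$$
Riesz–Thorin interpolation with (a) concludes. ∎

*Proof of Corollary 1.* Apply Lemma 2(a) to $h=\psi*g(\cdot/N)$, with $k=1$ and any $N>0$. All the $W_{\theta_i}h$ vanish, and $\|h\|_1\le CN\|\nabla g\|_1$. So $\|Bh\|_\infty\le CNm^{-1}\|\nabla g\|_1$, that is,
$$\|g\|_{\dot B^{-1}_{\infty,\infty}}\le Cm^{-1}\|\nabla g\|_1 .\tag{4}$$
The improved Sobolev inequality $\|g\|_2^2\le C\|\nabla g\|_1\|g\|_{\dot B^{-1}_{\infty,\infty}}$ of [5, 14] gives (a). Its sharpness is (11) below with $s=q=1$ and $p=2$, since $B^1_{1,1}\subset BV$.

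In the plane, $\mathbb L_2$-normalized wavelets are uniformly bounded in $\dot B^1_{1,1}$ and in $BV$. By (4), the coefficient sequence $x$ of a function with vanishing projections thus satisfies $\|x\|_{\ell_\infty}\le Cm^{-1}\|x\|_{\ell_1}$. If $m>2Ck$ and $0\ne x\in\ell_1$, any $k$ entries of $x$ carry less than half of its $\ell_1$ norm. Adding $x$ to a $k$-sparse sequence then strictly increases the norm. ∎

### 6.3. Jittered angles

For $n$ jittered angles, $\frac1n\sum_iW_{\theta_i}h(x)$ has mean $Bh(x)$. Let $S(x)$ be its standard deviation.

We use two theorems of Córdoba. If $P_1,\dots,P_N$ are the Fourier projections on $N\ge2$ equal angular sectors, then [7]
$$\Big\|\Big(\sum_i|P_ih|^2\Big)^{1/2}\Big\|_4\le C(\log N)^C\|h\|_4 .\tag{5}$$
Moreover, for each $\ell>0$, the maximal operator over all $\ell\times\ell N$ rectangles has norm at most $C(\log N)^C$ on $\mathbb L_2$ [6].

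**Lemma 3.** *Let $N\ge2$ and $\operatorname{supp}h\subset D_{2N}$.*

*(a) If $1\le q\le2$, then $\|S\|_\infty\le Cn^{-1/q}\|h\|_q$.*

*(b) If $2<q<4$ and $u=1/2-1/q$, then*
$$\|S\|_{\mathbb L_{1/u}(D_N)}+\|S\|_\infty\le C(\log N)^CN^{1-2/q}n^{-1/2}\|h\|_q .$$

*Proof.* Put $\mathcal Sh(x)=\big(\int|W_\theta h(x)|^2d\theta\big)^{1/2}$. Independence gives $S\le n^{-1/2}\mathcal Sh$. Cauchy–Schwarz in (3) and Plancherel give
$$\|\mathcal Sh\|_\infty\le C\|h\|_2 .\tag{6}$$
Also $S\le Cn^{-1}\|h\|_1$ by Lemma 2(a). Since $S(x)$ is a seminorm in $h$, part (a) follows by splitting $h$ at height $n^{-1/q}\|h\|_q$.

The uniform bound in (b) follows from (6) and Hölder's inequality. The other bound follows by interpolation between (6) and
$$\|\mathcal Sh\|_{\mathbb L_4(D_N)}\le CN^{1/2}(\log N)^C\|h\|_4 ,\tag{7}$$
which we now prove.

Take $\chi\in C_c^\infty(\mathbb R)$ equal to 1 on $[-3,3]$. A smooth partition of unity gives $\chi=\sum_{l\in\mathbb Z}\chi_l$, where $\chi_l$ has spectrum in $[l-1,l+1]$ and $|\chi_l(t)|\le C(1+|l|)^{-10}(1+|t|)^{-10}$. On $D_N$ we have $W_\theta h=\sum_lh*\kappa_{\theta,l}$, with
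$$\kappa_{\theta,l}(z)=w(z\cdot e_\theta)\,\chi_l(z\cdot e_\theta^\perp/N).$$
These kernels satisfy $|\kappa_{\theta,l}|\le C(1+|l|)^{-10}N\tau_\theta$, where
$$\tau_\theta(z)=N^{-1}(1+|z\cdot e_\theta|)^{-10}(1+|z\cdot e_\theta^\perp|/N)^{-10}$$
has bounded integral.

The spectrum of $\kappa_{\theta,l}$ meets only sectors within an angle $C(1+|l|)/N$ of $\pm e_\theta$. There are at most $C(1+|l|)$ of them. Summing over these sectors and using Cauchy–Schwarz twice,
$$|h*\kappa_{\theta,l}|^2\le C(1+|l|)^{-19}N^2\sum_i|P_ih|^2*\tau_\theta .$$
Each sector occurs for a set of $\theta$ of measure at most $C(1+|l|)/N$. Hence, for $g\ge0$,
$$\iint|h*\kappa_{\theta,l}|^2g\,dx\,d\theta\le C(1+|l|)^{-18}N\int\sum_{i=1}^N|P_ih|^2\,\sup_\theta(\tau_\theta*g)\,dx .$$
The supremum is dominated by a geometrically weighted sum of the maximal functions above, with $\ell=1,2,4,\dots$. By (5), the right side is at most $C(1+|l|)^{-18}N(\log N)^C\|h\|_4^2\|g\|_2$. Duality and Minkowski's inequality in $l$ give (7). ∎

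## 7. Proof of the upper bounds

Both proofs use the following description of the third step. Write $\|e\|_{p,K}=\sup_{|E|\le K}\|e\|_{\mathbb L_p(E)}$.

**Lemma 4.** *Let $y=\beta+e$ on a disc, and let $0<K<\infty$. If $t\ge0$ is the smallest number with $|\{|y|>t\}|\le K$, then*
$$\|\rho_t(y)-\beta\|_p\le C\big(K^{-\delta}\|\beta\|_q+\|e\|_{p,K}\big).$$

*Proof.* Put $t'=(2/K)^{1/q}\|\beta\|_q$ and $t''=(2/K)^{1/p}\|e\|_{p,K}$. The sets $\{|\beta|>t'\}$ and $\{|e|>t''\}$ have area at most $K/2$, so $t\le t'+t''$.

The set $\{|y|>t\}\cup\{|\beta|>t'\}$ has area at most $2K$, and on it the error is at most $|e|+t$. Elsewhere the error equals $|\beta|$ and is at most $t'$, so its $\mathbb L_p$ norm is at most $CK^{-\delta}\|\beta\|_q$. ∎

We shall apply this in the following situation. Let $0\le u<1/q$, $\Lambda\le1$ and $K=\Lambda^{-1/(1/q-u)}$. Suppose that $\|e\|_{1/u,K}$ and $\|e\|_\infty$ are at most $\Lambda$. Hölder's inequality gives $\|e\|_{p,K}\le\Lambda K^{(1/p-u)_+}$, and thus
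$$K^{-\delta}+\|e\|_{p,K}\le2\Lambda^\vartheta,\qquad\vartheta=1\wedge\frac\delta{1/q-u}.\tag{8}$$

Bernstein's inequality gives $\|\beta_j\|_p\le CN^{-s'}$. So the levels $j>J$ contribute less than any power of $1/m$. Hölder's inequality also gives
$$\big\||\beta_j|\wedge t\big\|_{\mathbb L_p(D)}\le C\min\big\{t,\ N^{-sq/p}t^{1-q/p},\ N^{-s'}\big\},\tag{9}$$
where $q/p=0$ if $p=\infty$.

### 7.1. Proof of Theorem 1

Write $\hat\beta_j=\beta_j+e_j+z_j$, with $e_j$ deterministic and $z_j$ centred Gaussian. Let $\bar z_j$ be $z_j$ clipped to $[-t_j,t_j]$, and put $\beta_j'=\rho_{t_j}(\beta_j+\bar z_j)$. Then
$$|\beta_j'|\le|\beta_j|,\qquad|\beta_j'-\beta_j|\le|\beta_j|\wedge2t_j,\qquad|\tilde\beta_j-\beta_j'|\le|e_j|+(|z_j|-t_j)_+ .$$
With norms taken on $D$, we obtain $\|\hat f_j-\beta_j\|_p\le C(\mathcal N_j+\mathcal A_j)$. The noise term is
$$\mathcal N_j=\big\||\beta_j|\wedge t_j\big\|_p+\big\|(|z_j|-t_j)_+\big\|_p ,$$
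and the term $\mathcal A_j$ depends on the level as follows.

- If $K_j=\infty$, then $\mathcal A_j=N^24^{-m}$, by Lemma 1.
- If $K_j=0$, then $\mathcal A_j=N^{-s'}$.
- Otherwise, $\mathcal A_j=N^{-s'}\Lambda^\vartheta$, with $u=1-1/q$ and $\Lambda=N^{1-1/q}m^{-1/q}$.

The last case follows from Lemma 4 applied to $\beta'_j$, Lemma 2(b) and (8). Here $K_j\le Cm$, so a set of area $K_j$ splits into boundedly many sets of area at most $m$.

*The terms $\mathcal A_j$.* The levels $N\le m/8$ are negligible. If $q\ge2$, the others sum to at most $Cm^{-s'}$. If $q=1$, they sum to at most $Cm^{-s'-\delta}$. Both bounds equal $Cm^{-\alpha}$.

If $1<q<2$, the terms form a geometric sequence for $m/8<N\le m^{1/(q-1)}$, and decay geometrically afterwards. The two ends of that sequence are of order
$$m^{-s'-\min(\delta,\,2/q-1)}\qquad\text{and}\qquad m^{-s'/(q-1)}.$$
The sum is at most $Cm^{-\alpha}$ unless these exponents coincide, in which case it is at most $Cm^{-\alpha}\log m$.

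*The terms $\mathcal N_j$.* They vanish if $\varepsilon=0$. Let $\varepsilon>0$ and $p<\infty$. Then
$$\mathbb E\|(|z_j|-t_j)_+\|_p\le C\sigma_j\exp\big(-t_j^2/(2p\sigma_j^2)\big).$$
For large $\kappa$ these bounds sum to at most $Cv(\varepsilon)$, in both the dense and the sparse case.

For the other part of $\mathcal N_j$, put $\nu=sq/p-\frac32(1-q/p)$. In the dense case $\nu>0$, and (9) bounds the sum by
$$C2^{-j_0s}\sum_{l\ge1}2^{-\nu l}\sqrt l\le Cv(\varepsilon).$$
In the sparse case $\nu\le0$, and (9) bounds it by
$$C2^{-j_1s'}\sum_{j\le j_1}2^{\nu(j_1-j)}+C\sum_{j>j_1}2^{-js'}.$$
This is at most $Cv(\varepsilon)$ if $\nu<0$, and at most $Cv(\varepsilon)\log(1/\varepsilon)$ if $\nu=0$.

Finally let $p=\infty$. The increment $z_j(x)-z_j(y)$ has standard deviation at most $C\sigma_jN|x-y|$. Dudley's bound gives $\mathbb E\|z_j\|_\infty\le C\sigma_j\sqrt{j+1}$. Hence
$$\sum_j\mathbb E\mathcal N_j\le C\sigma_{j_1}\sqrt{\log1/\varepsilon}+C2^{-j_1s'}\le Cv(\varepsilon).\qquad∎$$

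### 7.2. Proof of Theorem 2

*The shrinkage step.* Fix a node and a level with $N>n/8$, and drop the index $j$. One group gives the value $\beta+e+z$. Here $z$ is $N(0,\sigma^2)$ and independent of the angles. The term $e$ has variance $S^2$, and is a sum of $n$ independent centred variables bounded by
$$\Gamma=\frac2n\sup_{\theta,x}|W_{j,\theta}f(x)|.$$
Put $X=e+z$ and $V=S^2+\sigma^2$. We need three facts.

- Chebyshev's inequality gives $\mathbb P(|X|>20\sqrt V)\le1/400$.
- If $\sigma\ge S$, then $\mathbb P(\pm X\ge0)\ge\mathbb P(|e|\le2S)\,\mathbb P(z\ge2\sigma)\ge1/60$.
- If $S\ge\Gamma$ and $V>0$, then $\mathbb EX^4\le4V^2$. As $X$ is centred, Hölder's inequality gives $\mathbb P(\pm X\ge0)\ge(\mathbb E|X|)^2/(4V)\ge V^2/(4\,\mathbb EX^4)\ge1/16$.

Apply Hoeffding's inequality to the $J^2$ groups. Outside an event of probability $Ce^{-cJ^2}$, the interval $I$ lies within $20\sqrt V$ of $\beta$, and it contains $\beta$ whenever $\sigma\ge S$ or $S\ge\Gamma$. If $\beta\in I$, then $\tilde\beta$ lies between 0 and $\beta$.

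Set $\beta'=\tilde\beta$ if $\sigma\ge S$, and $\beta'=\beta$ otherwise. Then $\tilde\beta=\beta'+e'$, with
$$|\beta'|\le|\beta|,\qquad|\beta'-\beta|\le|\beta|\wedge30\sigma,\qquad|e'|\le30S\wedge\big(|\beta|+30\Gamma\big).\tag{10}$$

The functions $\beta$ and $S$ have Lipschitz constants at most $CN^3$. So (10) extends from the net to $D$ if we add $C2^{-J}$ to the bound on $e'$. At the levels $N\le n/8$, the same argument and Lemma 1 give (10) with $S=0$ and the same additional term. This term is negligible.

The union of the exceptional events has probability at most $C2^{CJ}e^{-cJ^2}$, whereas $\mathbb E\|\hat f-f\|_p^2\le C2^{CJ}$. By Cauchy–Schwarz its contribution is negligible too.

*The noise.* We have $\sigma_j\le CJ\varepsilon N^{3/2}$. Using (9) on each side of $j_0$ or $j_1$, as in Section 7.1, gives $\||\beta_j|\wedge30\sigma_j\|_p\le CJv(\varepsilon)$ at every level. These terms sum to at most $CJ^2v(\varepsilon)$.

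*The streaks.* It remains to apply Lemma 4 to $\beta'+e'$ at the levels $N>n/8$. There are at most $J$ of them, $\log N\le J$ and $n\ge cm/J^2$. We may therefore ignore powers of $J$ and bound each level by $Cn^{-\alpha^*}$. We rescale as in Section 6.1.

If $q\le2$, then $K_j=n$. Lemma 3(a) gives the bound $CN^{-s'}n^{-\delta}\le Cn^{-(s-\delta)}$.

If $2<q<4$, put
$$u=\frac12-\frac1q,\qquad\Lambda=N^{1-2/q}n^{-1/2},\qquad\gamma=\min\Big(\delta,\frac2q-\frac12\Big).$$
For the tuned choice, Lemma 3(b) and (8) give the bound $CN^{-s'}(1\wedge\Lambda)^\vartheta$. Its maximum is attained at $N\asymp n$ or at $\Lambda\asymp1$. The corresponding values are of order $n^{-s'-\gamma}$ and $n^{-s'q/(2q-4)}$, as required.

For the universal choice in the same range, the bound is
$$CN^{-s'}\big(n^{-\delta}+\Lambda n^{(1/p-u)_+}\big)\le CN^{-s'}n^{-\gamma}(N/n)^{1-2/q}.$$
This is at most $Cn^{-s'-\gamma}$ when $s'\ge1$.

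If $q\ge4$, then $\alpha^*=s'$, and the tuned choice $K_j=0$ gives $CN^{-s'}$. For the universal choice we use the last bound in (10). When $\|h\|_q\le1$ we have $\|Bh\|_p\le C$ and, by Hölder's inequality, $\Gamma\le CN^{1-1/q}/n$. The error is thus at most
$$CN^{-s'}\big(1+n^{1/p-1}N^{1-1/q}\big)\le CN^{1-s'}/n,$$
which is at most $Cn^{-s'}$ when $s'\ge1$. ∎

## 8. Proof of the lower bounds

We shall embed a one-dimensional sampling problem into tomography. Let $\mathcal T_L$ be the space of real trigonometric polynomials $\sum_{|l|\le L}c_le^{2il\theta}$, with the inner product of $\mathbb L_2(\mathbb T)$. Let $G$ be a standard Gaussian vector of $\mathcal T_L$.

The operator $V_\ell$ multiplies $c_l$ by $a(|l|/\ell)$. It is bounded on every $\mathbb L_q(\mathbb T)$, uniformly in $\ell$. We write $\|\cdot\|_*$ for the norm of $B^s_{q,1}$, which dominates that of $B^s_{q,r}$.

### 8.1. Objects with prescribed projections

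The first lemma holds for arbitrary angles, however clustered. It uses the diagonal of a projection kernel, as in the theory of Christoffel functions.

**Lemma 5.** *For any $m$ angles and any $L\ge1$, there is $Q\in\mathcal T_L$ with $0\le Q\le1$, $Q(\theta_i)=1$ for all $i$, and $\int Q\le m/L$.*

*Proof.* Let $k_\theta$ be the reproducing kernel of the span of $1,e^{2i\theta},\dots,e^{2iL\theta}$. Then $\|k_\theta\|_2^2=L+1$. Let $(u_i)$ be an orthonormal basis of the span of $k_{\theta_1},\dots,k_{\theta_m}$, and put
$$Q(\theta)=\frac1{L+1}\sum_i|u_i(\theta)|^2 .$$
This is the squared norm of the projection of $k_\theta/\|k_\theta\|_2$ on that span. All the claims follow. ∎

**Lemma 6.** *Let $s>0$, let $L$ be large enough, and put $N=20L$. There are linear maps $\Phi,\Psi$ from $\mathcal T_L$ to smooth real functions supported in $D$, such that $R\Phi P(\theta,\cdot)$ and $R\Psi P(\theta,\cdot)$ depend on $P$ only through $P(\theta)$. They have the following properties.*

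*(a) $\|\Psi P\|_*\le CN^{s-1}\|P\|_q$ and $\|\Psi P\|_p\asymp N^{-1}\|P\|_p$.*

*(b) $\|\Phi1\|_*\le CN^{s-2/q}$ and $\|\Phi1\|_p\asymp N^{-2/p}$. The average of $\Phi P$ over rotations is $(\int P)\,\Phi1$.*

*(c) Let $\ell\ge1$. Suppose either that $q\le2$ and $P$ has degree at most $\ell$, or that $q\ge2$ and $P$ has no frequency below $\ell$. Then*
$$\|\Phi P\|_*\le CN^{s-2/q}\ell^{2/q-1}\|P\|_q .$$

*(d) If $q\le4$, then $\mathbb E\|\Phi G\|_*\le CN^{s-1/2}(\log N)^{1/4}$.*

*Proof. A radial profile.* Take an even Schwartz function $\varphi$ with spectrum in $[-1,1]$ and $0\le\varphi\le\varphi(0)=1$. Take a smooth $\zeta\not\equiv0$ supported in $[1/4,3/4]$. Its Bernstein polynomial
$$\zeta_N(y)=\sum_l\zeta(l/N)\binom Nly^l(1-y)^{N-l}$$
converges to $\zeta$ and vanishes to order at least $N/4$ at 0 and 1. On $[0,1]$ it satisfies $|\zeta_N^{(i)}|\le\|\zeta^{(i)}\|_\infty$.

The function $H=\zeta_N\circ\varphi$ is even, has spectrum in $[-N,N]$, and vanishes to order at least $N/2$ at 0. For fixed $i,A$ and large $N$, Taylor's formula gives
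$$|H^{(i)}(\lambda)|\le C_{i,A}\min(|\lambda|,|\lambda|^{-1})^A .$$
Moreover $\int H(\lambda)^2|\lambda|\,d\lambda\asymp1$.

*Definition and support.* Define $g_P$ by $\mathcal Fg_P(\lambda e_\theta)=H(\lambda)P(\theta)$. It is real, and its projection at angle $\theta$ is $P(\theta)$ times a fixed function.

If $0\le2l\le N/2$, then $H(\lambda)/\lambda^{2l}$ is even, Schwartz and entire of exponential type at most $N$. By the Paley–Wiener theorem,
$$H(|\xi|)\,e^{\pm2il\theta}=(\xi_1\pm i\xi_2)^{2l}\,H(|\xi|)/|\xi|^{2l}$$
is the Fourier transform of a smooth function supported in $D_N$. So $g_P$ is supported in $D_N$ whenever $P$ has degree at most $5L$. We put
$$\Phi P=g_P(N\cdot),\qquad\Psi P=g_{P\cos(8L\theta)}(N\cdot).$$

*Norms.* Plancherel gives $\langle g_P,g_{\tilde P}\rangle=c_N\langle P,\tilde P\rangle$ with $c_N\asymp1$. As in Section 3,
$$g_P(x)=\int P(\theta)\,w_H(x\cdot e_\theta)\,d\theta,\qquad|w_H(t)|+|w_H'(t)|\le C(1+|t|)^{-2}.$$
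In particular, $\int_{D_R}|g_P|\le CR\|P\|_1$ for every $R$.

Writing the Laplacian of $\mathcal Fg_P$ in polar coordinates shows that $-|x|^2g_P$ is the sum of two functions of the same form. They are built from the pairs $(H''+H'/\lambda,\,P)$ and $(H/\lambda^2,\,P'')$. If $P$ has degree at most $\ell$, Bernstein's inequality then gives
$$\int_{D_{2R}\setminus D_R}|g_P|\le C\ell^2R^{-1}\|P\|_1 .$$
Summing over $R=\ell,2\ell,4\ell,\dots$, we get $\|g_P\|_1\le C\ell\|P\|_1$.

If $P$ has no frequency below $\ell$, Bohr's inequality provides a periodic primitive bounded by $C\|P\|_\infty/\ell$. One integration by parts gives $\|g_P\|_\infty\le C\ell^{-1}\|P\|_\infty$.

Now interpolate these two bounds with the $\mathbb L_2$ identity, for the operators $P\mapsto g_{V_\ell P}$ and $P\mapsto g_{P-V_{\ell/2}P}$. In both situations of (c) we obtain
$$\|g_P\|_q\le C\ell^{2/q-1}\|P\|_q .$$
The same holds for $\Delta^kg_P$, whose profile is $\pm\lambda^{2k}H$. For $2k>s$ we have the elementary bound
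$$\|g(N\cdot)\|_*\le CN^{s-2/q}\big(\|g\|_q+\|\Delta^kg\|_q\big).$$
This proves (c). It also proves the upper bounds in (a), because $P\cos(8L\theta)$ has frequencies between $3L$ and $5L$.

For the lower bound in (a), apply $V_L$ to a norming function of $P$. This gives $\tilde P\in\mathcal T_{2L}$ with $\|\tilde P\|_{p'}\le C$ and $\langle P,\tilde P\rangle\ge\frac12\|P\|_p$, where $1/p+1/p'=1$. Then
$$\tfrac12c_N\langle P,\tilde P\rangle=\langle g_{P\cos(8L\theta)},g_{\tilde P\cos(8L\theta)}\rangle\le CL^{1-2/p}\|g_{P\cos(8L\theta)}\|_p .$$

Part (b) follows from rotation covariance, since $g_1$ and $\Delta^kg_1$ are bounded in $\mathbb L_1\cap\mathbb L_\infty$ and $\|g_1\|_2\asymp1$.

Finally, $g_G(x)$ is centred Gaussian with variance at most $\int w_H(x\cdot e_\theta)^2d\theta\le C/(1+|x|)$. Hence $\mathbb E\|g_G\|_4^4\le C\log N$, and likewise for $\Delta^kg_G$. Hölder's inequality on $D_N$ gives (d). ∎

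### 8.2. Fixed designs

If $g$ is supported in $D$ and its $m$ projections vanish, the objects $\pm Mg/\|g\|_*$ cannot be distinguished. The risk is then at least $M\|g\|_p/\|g\|_*$.

#### 8.2.1. The needle

This is an exact version of Knapp's example. Take $Q\in\mathcal T_{8m}$ from Lemma 5. Then $Q(y)\le1/4$ on a set of $y$ of measure at least $1/2$. Let
$$F_y(\theta)=\Big(\frac{\sin(200m(\theta-y))}{200m\sin(\theta-y)}\Big)^2 ,$$
so that $0\le F_y\le F_y(y)=1$ and $\int F_y=1/(200m)$.

For such a $y$, the polynomial $P=(1-Q)F_y\in\mathcal T_{208m}$ vanishes at all the angles. We have $\|P\|_q\le m^{-1/q}$ and $P(y)\ge3/4$. Nikolskii's inequality gives $\|P\|_p\ge cm^{-1/p}$. By Lemma 6(a),
$$\|\Psi P\|_p/\|\Psi P\|_*\ge c\,m^{-(s-\delta)}.\tag{11}$$

#### 8.2.2. The bush

Let $q\le2$ and $L\ge2m$. Take $Q\in\mathcal T_L$ from Lemma 5, and put $P=1-Q$. Then $P$ vanishes at the angles, $\int P\ge1/2$ and $\|Q\|_q\le(m/L)^{1/q}$. Lemma 6(b) and (c) give
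$$\|\Phi P\|_p\ge cL^{-2/p},\qquad\|\Phi P\|_*\le CL^{s-2/q}\big(1+L^{1/q-1}m^{1/q}\big).$$
The ratio is at least $cL^{-s'}\min(1,L^{1-1/q}m^{-1/q})$. The choice $L=2m$ gives the second exponent in $\alpha$. If $q>1$, the choice $L=\lceil2m^{1/(q-1)}\rceil$ gives the third.

For $q>2$, the embedding $B^{s+1-2/q}_{2,1}\subset B^s_{q,1}$ preserves $s'$. The case $q=2$ therefore gives the bound $cm^{-s'}$. Together with (11), this proves $\omega^{\rm fix}\ge cm^{-\alpha}$.

#### 8.2.3. Proof of Theorem 4

Take the bush polynomial $P=1-Q$ with $L=2m$, and let $\ell=\lfloor\sqrt L\rfloor$. The polynomials $P_1=V_\ell P$ and $P_2=P_1-P$ are bounded and agree at the angles. The first has degree at most $2\ell$, and the second has no frequency below $\ell$.

Put $f_i=cN^{1/2-s}\Phi P_i$ with $c$ small. By Lemma 6(c), $f_1\in B^{s+1}_{1,r}(M)$ and $f_2\in B^s_{\infty,r}(M)$. These objects have the same $m$ projections, while $\|f_1-f_2\|_\infty\ge c'm^{1/2-s}$ by Lemma 6(b). ∎

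### 8.3. Random designs

The object may no longer depend on the angles. Following Bakhvalov's principle [2], we draw it at random, hiding a signal in a Gaussian polynomial.

**Lemma 7.** *Let $\Xi$ be $\Phi$ or $\Psi$, and let $[\,\cdot\,]\le\|\cdot\|_p$ be a seminorm on $\mathbb L_p$. Let $(\phi_y)_{y\in\mathbb T}$ be a continuous family in $\mathcal T_L$. Assume the following.*

1. *For any $m$ angles, there is a set of $y$ of measure at least $1/2$ for which $\phi_y$ agrees at these angles with an element of $\mathcal T_L$ of $\mathbb L_2$ norm at most $1/4$.*
2. *For all $y$, we have $\|\Xi\phi_y\|_*\le U$, $\mathbb E\|\Xi G\|_*\le U$ and $[\Xi\phi_y]\ge V\ge400\,\mathbb E[\Xi G]$.*

*Then $\omega^{\rm ran}(m,\varepsilon)\ge cV/U$ for every $\varepsilon$.*

*Proof.* Fix a design and an estimator. Let $P=\iota\phi_y+G$ with $\iota\in\{-1,0,1\}$, and let $f=\lambda\Xi P$ with $\lambda=M/(201U)$. The estimator is a function of the auxiliary variable, the noises and the values $P(\theta_i)$. Let $\mathbb P_\iota$ be the law of this record. The law $\mathbb P_0$ does not depend on $y$.

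Apply Gram–Schmidt to the reproducing kernels of $\mathcal T_L$ at $\theta_1,\theta_2,\dots$. This gives vectors $u_i$, taken to be zero in case of linear dependence. Each $u_i$ is determined by the past. If $u_i\ne0$, the conditional law of $X_i=\langle P,u_i\rangle$ given the past is $N(\iota a_i,1)$, where $a_i=\langle\phi_y,u_i\rangle$. Thus
$$\frac{d\mathbb P_\iota}{d\mathbb P_0}=\exp\Big(\iota\sum a_iX_i-\frac12\sum a_i^2\Big),\qquad\iota=\pm1 .$$

The $a_i$ depend on $\phi_y$ only through its values at the angles. By the first assumption, Bessel's inequality and Fubini's theorem, some $y$ satisfies $\mathbb P_0(\sum a_i^2\le1/16)\ge1/2$. We fix such a $y$.

Stop the martingale $\sum a_iX_i$ just before $\sum a_i^2$ exceeds $1/16$, and apply Chebyshev's inequality. With $\mathbb P_0$-probability at least $7/16$, we have both $\sum a_i^2\le1/16$ and $|\sum a_iX_i|\le1$. On this event both likelihood ratios exceed $e^{-2}$. So the two error probabilities of any test between $\iota=1$ and $\iota=-1$ sum to at least $7e^{-2}/16>1/20$.

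With probability at least $0.99$ we have $\|\Xi G\|_*\le200U$ and $[\Xi G]\le V/2$. In that case $f$ belongs to the ball. Moreover, the test that minimizes $[\hat f-\iota\lambda\Xi\phi_y]$ is then correct whenever $\|\hat f-f\|_p<\lambda V/2$. Hence, for one of the two signs, the probability that $f$ lies in the ball and the error is at least $\lambda V/2$ exceeds $1/100$. ∎

#### 8.3.1. The needle

Take $Q$ and $F_y$ as in Section 8.2.1, and suppose that $Q(y)\le1/4$. Bernstein's inequality gives $Q\le1/2$ within distance $1/(64m)$ of $y$. Outside this arc, $F_y\le1/2$. Thus $QF_y\le1/2$ everywhere.

Let $k=\lceil5\log_2m\rceil$, $L=208km$ and $\phi_y=2^{k-2}F_y^k$. At the angles, $\phi_y$ agrees with $2^{k-2}(QF_y)^k\in\mathcal T_L$, which is bounded by $1/4$. This is the first assumption of Lemma 7. Furthermore,
$$\|\phi_y\|_q\le2^km^{-1/q},\qquad\|\phi_y\|_p\ge c2^kL^{-1/p},\qquad\mathbb E\|G\|_\infty\le2L+1 .$$
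Since $2^k\ge m^5$, the second assumption holds for $\Xi=\Psi$ and $[\,\cdot\,]=\|\cdot\|_p$, with
$$U=CL^{s-1}2^km^{-1/q},\qquad V=cL^{-1-1/p}2^k .$$
We obtain $\omega^{\rm ran}\ge cm^{-(s-\delta)}(\log m)^{-s-1}$. This is all that is needed when $q\le2$.

#### 8.3.2. The bush

Let $2<q\le4$ and $L\ge C_0m$, where $C_0=1600^2$. Take $\phi_y$ to be the constant $A=\frac14\sqrt{L/m}\ge400$. It agrees at the angles with $AQ$, where $Q\in\mathcal T_L$ comes from Lemma 5, and $\|AQ\|_2\le1/4$.

Take $\Xi=\Phi$, and let $[g]$ be the $\mathbb L_p$ norm of the average of $g$ over rotations. Since $\int G$ is $N(0,1)$, Lemma 6(b) and (d) allow the choices
$$V=A\|\Phi1\|_p,\qquad U=C\big(AL^{s-2/q}+L^{s-1/2}(\log L)^{1/4}\big).$$
Lemma 7 gives
$$\omega^{\rm ran}\ge c\,(\log L)^{-1/4}L^{-s'}\min\big(1,L^{1-2/q}m^{-1/2}\big).$$
The values $L=C_0m$ and $L=\lceil C_0m^{q/(2q-4)}\rceil$ give the last two exponents in $\alpha^*$. For $q>4$ we use the embedding $B^{s+1/2-2/q}_{4,1}\subset B^s_{q,1}$, which preserves $s'$.

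### 8.4. The dense and sparse noise rates

It remains to check that no design improves on $v(\varepsilon)$. Let $\varepsilon>0$. Take a nonzero smooth radial function $\eta$ supported in $D$, and about $N^2$ bumps $\eta_l=A\eta(N(\cdot-x_l))$ with disjoint supports in $D$.

Every projection of $\eta_l$ has squared $\mathbb L_2$ norm $CA^2N^{-3}$. By the chain rule, adding one bump to an object changes the law of the data by a Kullback divergence $CA^2N^{-3}\varepsilon^{-2}$. This holds for every design, sequential or not.

In the dense case take $N=2^{j_0}$ and $A=cN^{-s}$. All sums of distinct bumps lie in the ball, and the divergence is bounded. Assouad's lemma [20] gives an $\mathbb L_1(D)$ risk, hence an $\mathbb L_p$ risk, of at least $c'N^{-s}\asymp v(\varepsilon)$.

In the sparse case take $N=2^{j_1}$ and $A=cN^{2/q-s}$. Each single bump lies in the ball, and the divergences are at most a small multiple of $\log N$. Fano's lemma [20] gives a risk of at least $c'AN^{-2/p}\asymp v(\varepsilon)$.

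Together with Sections 8.2 and 8.3, this proves Theorem 3. ∎
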